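\documentclass[doublecol]{epl2}
\usepackage{amsmath}

\title{Three-body contact in the dynamic structure factor of a unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
At large momentum $q$, Tan's contact fixes the dynamic structure factor of a
unitary Fermi gas only above the recoil frequency of a pair. We determine the
structure factor in the next window, $2<x<3$ with $x=\hbar q^2/(2m\omega)$,
where all one- and two-body Wilson coefficients vanish and only the overall
power of $\omega$ had been predicted.
(1) It equals the three-body contact times a Wilson coefficient, which is the
large-momentum limit of the third virial expansion function. We obtain this
coefficient for every spin component, with all final-state interactions, as an
explicit series, and prove that the series converges throughout the window.
(2) We find its limiting forms, with amplitudes: it vanishes as $(3-x)^{s}$ and
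diverges as $(x-2)^{-2s-3/2}$, where $s\simeq1.7727$. The divergence is the wing
of the pair recoil peak, whose shape is set by the momentum distribution of
close pairs.}

\begin{document}
\maketitle

\section{Introduction}

Fermions with a diverging scattering length serve as a common model for cold
atoms and dilute neutron matter. Their interaction supplies neither a length
nor a small parameter, so relations that hold in every state of the gas are of
special use. The best known involve Tan's contact $C_2$, which counts close
pairs \cite{tan,bp}. It also controls the dynamic structure factor (DSF) at
large momentum and frequency, a quantity measured by Bragg spectroscopy
\cite{bragg}.

Son and Thompson derived the Wilson coefficient of $C_2$ in the DSF from the
operator product expansion (OPE) \cite{son}. Hu and Liu resolved it by spin and
identified it with the second virial expansion function, arguing that all
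higher expansion functions are proportional to that one at large $q$ and
$\omega$ \cite{hl}. Other work treated further one- and two-body operators,
finite scattering length, and the crossover to the single-atom peak
\cite{gr,hofmann,nishida,hz}. All these coefficients vanish for $x>2$, where
$x=q^2/(2\omega)$ and we set $\hbar=m=k_B=1$. For $2<x<3$, Son and Thompson
predicted by dimensional analysis that a three-body operator takes over and
gives $\omega^{-3.77272}$ times a function of $x$, which they did not calculate.
Hu and Liu posed the determination of such coefficients as an open problem. The
same window is used to look for three-nucleon correlations in nuclei
\cite{day}. The relevant many-body parameter, the three-body contact $C_3$, has
since been defined \cite{wl}, computed at high temperature \cite{lw}, and
measured through atom loss \cite{heintze}. To our knowledge, its coefficient in
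the DSF has remained unknown.

In this Letter we calculate that coefficient. We first show that for $2<x<3$
the third expansion function takes over the role of the second. We then solve
for the three-body response in this window and extract its behaviour at both
ends. As in Refs.~\cite{son,hl}, the step from few to many particles assumes
the OPE. The three-body series and its convergence need no such assumption. The
behaviour at $x\to2$ is obtained separately, by power counting.

\section{Expansion functions of DSF below the pair threshold}

With $\rho_\sigma=\sum_{j\in\sigma}e^{i{\bf q}\cdot{\bf r}_j}$ and initial
probabilities $p_i$, the DSF is
\begin{equation}
S_{\sigma\sigma'}={\rm Re}\sum_{i,f}p_i\langle i|\rho_\sigma^\dagger|f\rangle
\langle f|\rho_{\sigma'}|i\rangle\,\delta(\omega-E_f+E_i).
\label{golden}
\end{equation}
We consider a homogeneous, isotropic gas at unitarity and let $q\to\infty$ at
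fixed $x$ in $(2,3)$. In the unpolarized gas, the interaction part of the DSF
has the expansion $\sum_{n\ge2}z^n\Delta S_{\sigma\sigma',n}$ in the fugacity
$z$ \cite{hl}.

Let $\delta=q^2/4-\omega>0$. A pair with momentum ${\bf P}$ and internal energy
$\epsilon\ge0$ can absorb $({\bf q},\omega)$ only if
$\epsilon-{\bf q}\cdot{\bf P}/2\ge\delta$. Its initial energy $P^2/4+\epsilon$
is then at least $\delta^2/q^2$. Hence $\Delta S_{\sigma\sigma',2}$ carries the
factor $\exp[-q^2(x-2)^2/(16x^2T)]$ and falls faster than any power of $q$. The
ideal-gas DSF is exponentially small for a similar reason.

The same kinematics applies to the OPE. The coefficient of an operator that
annihilates and recreates $n$ atoms is fixed by the response of at most $n$
slow atoms. That response vanishes for $\omega<q^2/(2n)$. For $2<x<3$ the
leading term therefore comes from the lowest operator with $n=3$ \cite{son}.
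Its dimension is $2s+5$, where $s=1.772724\ldots$ belongs to three fermions with
angular momentum $l=1$ \cite{wc,ns}, and its expectation value is the
three-body contact. We follow Ref.~\cite{wl} and define the hyperradius by
$R^2=\frac23(r_{12}^2+r_{13}^2+r_{23}^2)$. The mean number of
$\uparrow\uparrow\downarrow$ triplets with hyperradius below a small value $R$
is $C_{2,1}R^{2s+2}$. The contact $C_{1,2}$ is defined likewise for
$\uparrow\downarrow\downarrow$, and $C_3=C_{2,1}+C_{1,2}$. With $\bar\sigma$ the
reversed spin,
\begin{equation}
S_{\sigma\sigma'}\simeq
\frac{C_{2,1}f_{\sigma\sigma'}(x)+C_{1,2}f_{\bar\sigma\bar\sigma'}(x)}
{\omega^{s+2}}.
\label{ope}
\end{equation}
This holds at any temperature and polarization. The next operator has $l=0$ and
exponent $2.166$ in place of $s$, so the relative correction is of order
$q^{-0.79}$.

For the unpolarized gas, write
$C_3=(V/\lambda^3)T^{s+1}\sum_{n\ge3}d_nz^n$, where $V$ is the volume and
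$\lambda=(2\pi/T)^{1/2}$. Leyronas and Werner found
$d_3=3^{5/2}/[2^{2s+1}\Gamma(s+2)]\simeq0.147$ \cite{lw}. The functions
$f_{\sigma\sigma'}$ do not depend on $z$, so for $n\ge3$
\begin{equation}
\Delta S_{\sigma\sigma',n}\simeq\frac{d_nV}{2T\lambda^3}
\Big(\frac T\omega\Big)^{s+2}
\big[f_{\sigma\sigma'}+f_{\bar\sigma\bar\sigma'}\big].
\label{virial}
\end{equation}
The higher expansion functions are thus proportional to the third one. Their
proportionality to the second \cite{hl} does not extend to $2<x<3$, where
$\Delta S_3/\Delta S_2$ grows exponentially with $q^2$.

\section{Three-body Wilson coefficient of DSF}

We find $f_{\sigma\sigma'}$ by evaluating Eq.~(\ref{golden}) for three atoms.
Atoms 1 and 2 have spin $\uparrow$, and atom 3 has spin $\downarrow$. Their
relative motion takes place in six dimensions, with Hamiltonian $-\nabla^2$ and
measure $R^5dR\,d\Omega$. Define
\begin{equation}
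{\bf n}_j=\sqrt3\,({\bf r}_j-{\bf r}_{\rm cm})/R .
\end{equation}
Then $|{\bf n}_j|=(1-r_{kl}^2/R^2)^{1/2}$, where $k,l$ are the other two atoms.
When two atoms touch, $|{\bf n}_j|=1/2$ for each of them and $1$ for the third.
\emph{No collision occurs in the region $|{\bf n}_j|<1/2$.} The calculation
rests on this fact.

The eigenstates are known \cite{efimov,wc}. At energy $K^2$ they are
$2^{-1/2}R^{-2}J_\nu(KR)\Phi_\alpha(\Omega)$, normalized to a delta function of
the energy. The $\Phi_\alpha$ form an orthonormal basis, and each channel
$\alpha$ has an angular momentum $l$ and an exponent $\nu$. There are two
families. The first consists of the antisymmetric hyperspherical harmonics of
degree $\nu-2\ge l$ that vanish whenever two atoms touch. The second is
\begin{align}
\Phi_\alpha&\propto(1-P_{12})F_{l\nu}(n_2^2)\,n_2^l\,Y_{lm}(\hat{\bf n}_2),
\label{phi}\\
F_{l\nu}(y)&={}_2F_1\big(\tfrac{l+2+\nu}2,\tfrac{l+2-\nu}2;l+\tfrac32;y\big)
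\nonumber\\
&=v^{-1}{}_2F_1\big(l+1+\nu,l+1-\nu;l+\tfrac32;\tfrac{1-v}2\big),\nonumber
\end{align}
with $v=\sqrt{1-y}$ and $P_{12}$ the exchange of atoms 1 and 2. The
Bethe--Peierls condition removes the constant term at $v\to0$. This gives
\begin{equation}
\frac{2\sqrt\pi\,\Gamma(l+\frac32)}
{\Gamma(\frac{l+1+\nu}2)\Gamma(\frac{l+1-\nu}2)}
+\big(-\tfrac12\big)^lF_{l\nu}(\tfrac14)=0,
\label{roots}
\end{equation}
where roots with $\Phi_\alpha\equiv0$ are discarded. The number of channels
below a given $\nu$ grows as a power of $\nu$. The lowest exponent is $\nu=s$,
and we call its three angular functions $\phi_m$.

We shall need that $\nu>l+1/2$ in every channel. For the first family this is
clear. In the second, suppose $\nu\le l+1/2$. For even $l$, both terms of
Eq.~(\ref{roots}) are positive. For odd $l$, the first is at least
$2\sqrt\pi\,\Gamma(l+\frac32)/[\Gamma(l+\frac34)\Gamma(\frac14)]>1$. The second
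has modulus at most $2^{-l}(4/3)^{l/2+1}<1$, by termwise comparison of
$F_{l\nu}(y)$ with $(1-y)^{-l/2-1}$. So there is no such root.

As initial state we take the zero-energy limit $R^{s-2}\phi_m$, at rest and
averaged over $m$. It has $C_{2,1}=1/(2s+2)$ and $C_{1,2}=0$. The probe gives
momentum ${\bf q}$ to the centre of mass and multiplies the relative wave
function by $\exp(iR\,{\bf q}\cdot{\bf n}_j/\sqrt3)$. The final internal energy
is $K^2=\omega-q^2/6$. Measuring $R$ in units of $\sqrt3/q$ turns $K$ into
\begin{equation}
\kappa=\sqrt{\frac{3-x}{2x}},
\end{equation}
and the window becomes $0<\kappa<1/2$. Equations (\ref{golden}) and (\ref{ope})
now give
\begin{equation}
f_{\sigma\sigma'}(x)=\frac{s+1}3\Big(\frac3{2x}\Big)^{s+2}
\sum_{\alpha,m}{\rm Re}\,M^{\sigma*}_{\alpha m}M^{\sigma'}_{\alpha m}.
\label{f}
\end{equation}
Here $M^\uparrow=M^{(1)}+M^{(2)}=2M^{(1)}$, $M^\downarrow=M^{(3)}$, and
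\begin{equation}
M^{(j)}_{\alpha m}=\int_0^\infty\! dR\,R^{s+1}J_\nu(\kappa R)\!
\int\! d\Omega\,\Phi_\alpha^*\,e^{iR\hat{\bf q}\cdot{\bf n}_j}\phi_m .
\label{M}
\end{equation}
A factor $e^{-\eta R}$ with $\eta\to0^+$ is understood.

The amplitude (\ref{M}) can be evaluated for all $\kappa<1/2$. Introduce the
multipole densities
\begin{equation}
g_L(c)=\int d\Omega\,\Phi_\alpha^*\,\phi_m\,
P_L(\hat{\bf q}\cdot\hat{\bf n}_j)\,\delta(c-|{\bf n}_j|).
\end{equation}
They vanish unless $|l-1|\le L\le l+1$, and they obey $\int_0^1|g_L|dc\le1$.
Put $a=(\nu+s+2+L)/2$ and $b=(\nu+s+1-L)/2$. Since $\nu>l+1/2$, we have
$a>b>1$. The result is
\begin{align}
M^{(j)}_{\alpha m}={}&\frac{2^s}{\sqrt\pi}\sum_Li^L(2L+1)\sin(\pi b)
\nonumber\\
&\times\sum_{k=0}^\infty
\frac{\Gamma(a+k)\Gamma(b+k)}{k!\,\Gamma(\nu+1+k)}\,\kappa^{\nu+2k}
\nonumber\\
&\times{\rm Pf}\!\int_0^1\frac{g_L(c)\,dc}{c^{\,\nu+s+2+2k}} .
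\label{series}
\end{align}
The symbol Pf denotes the finite part at $c=0$, that is, analytic continuation
in the exponent. If $b$ is an integer, its product with $\sin\pi b$ is read as
a limit.

Equations (\ref{f}) and (\ref{series}) are our central result. Every
coefficient is an angular integral of the known functions $\Phi_\alpha$, and no
scattering equation remains to be solved. We now prove Eq.~(\ref{series}) and
the convergence of both sums. Throughout, $\kappa<c_0<1/2$.

\emph{Analyticity.} We claim that $g_L(c)$ is $c^{L+2}$ times an even function
analytic in $|c|<1/2$. Let $\hat{\bf r}$ be the direction joining the two atoms
other than $j$, and let $\cos\theta=\hat{\bf r}\cdot\hat{\bf n}_j$. Then
$d\Omega=c^2\sqrt{1-c^2}\,dc\,d\hat{\bf n}_j\,d\hat{\bf r}$. The distances
$v=r_{jk}/R$ from atom $j$ to the others obey
\begin{equation}
4v^2=(1-c^2)(1\pm\tau e^{i\theta})(1\pm\tau e^{-i\theta}),
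\end{equation}
with $\tau=\sqrt3\,c/\sqrt{1-c^2}$. For complex $|c|<1/2$ we have $|\tau|<1$, so
all three factors have positive real part. Hence $v$ is analytic and nonzero,
with $|\arg v|<3\pi/4$. The last form in Eq.~(\ref{phi}) is analytic in $v$ off
the negative real axis. All other factors of $\Phi_\alpha^*\phi_m$ are either
$F_{l\nu}(c^2)$ or polynomials in $c$ and $\sqrt{1-c^2}$. So $g_L$ is analytic
in the disc. The integrand is also analytic in the vector ${\bf n}_j$ at the
origin, so its $L$th multipole is $c^L$ times an even function. This proves the
claim.

\emph{Sum over $k$.} Expanding the plane wave, the angular integral in
Eq.~(\ref{M}) becomes $\sum_Li^L(2L+1)\int_0^1g_L(c)j_L(cR)\,dc$. Extend $g_L$
by $g_L(-c)=(-1)^Lg_L(c)$. In terms of the spherical Hankel function,
\begin{equation}
\int_0^1g_L(c)j_L(cR)\,dc=\frac12\int_{-1}^1g_L(c)h_L^{(1)}(cR)\,dc ,
\end{equation}
and the integrand has no pole at $c=0$. By analyticity, we may replace the
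segment $[-c_0,c_0]$ with the upper semicircle.

On the new contour, ${\rm Im}\,c\ge0$ and $|c|\ge c_0$. The function
$h_L^{(1)}(cR)$ is $e^{icR}$ times a polynomial in $1/(cR)$. The $R$ integral is
therefore a sum of Laplace transforms of $J_\nu(\kappa R)$ times powers of $R$,
convergent at $R=0$ because $b>0$. Their expansions in $\kappa$ follow from the
power series of $J_\nu$ and converge for $|c|>\kappa$. They thus converge
uniformly on the contour.

The $k$th term contains the power $R^{p-1}$, with $p=\nu+s+2+2k$, and is
analytic in $p$ for ${\rm Re}\,p>L+1$. For $L+1<p<L+3$ the contour can be
returned to the real axis, where
\begin{equation}
\int_0^\infty\! R^{p-1}j_L(cR)\,dR=
\frac{\sqrt\pi\,2^{p-2}\,\Gamma(\frac{L+p}2)}{c^{\,p}\,\Gamma(\frac{L-p+3}2)}.
\end{equation}
We continue this in $p$ and use
$1/\Gamma(1-b-k)=(-1)^k\Gamma(b+k)\sin(\pi b)/\pi$. This gives
Eq.~(\ref{series}).

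\emph{Sum over channels.} Let $\zeta(|{\bf n}_j|)$ be a smooth cutoff, equal to
1 below $c_0$ and to 0 above some $c_1<1/2$. Split $\phi_m$ in Eq.~(\ref{M})
into $(1-\zeta)\phi_m$ and $\zeta\phi_m$.

For the first part, Eq.~(\ref{series}) holds with ordinary integrals, bounded
by $c_0^{-p}$. Since $a>b>1$, the convexity of $\ln\Gamma$ gives
$\Gamma(a+k)\Gamma(b+k)\le k!\,\Gamma(\nu+s+\frac12+k)$. The ratio of gamma
functions in Eq.~(\ref{series}) is then $O[(\nu+k)^{s-1/2}]$. This part of $M$
is therefore $O[\nu^{s+1/2}(\kappa/c_0)^\nu]$, which is summable over channels.

For the second part, the source is $e^{iX}\xi$, where
$X=R\,\hat{\bf q}\cdot{\bf n}_j$ is a Cartesian coordinate of the
six-dimensional space and $\xi=\zeta R^{s-2}\phi_m$. Separate a neighbourhood of
$R=0$ with another smooth cutoff. The rest of $\xi$ is smooth and vanishes near
all collisions, so on its support the final state is annihilated by
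$\nabla^2+\kappa^2$. Integration by parts then allows the replacement
\begin{equation}
\xi\to(1-\kappa^2)^{-1}(2i\partial_X+\nabla^2)\,\xi .
\end{equation}
Each replacement gains a factor $1/R$ at large $R$, uniformly in $\eta$, so we
can make $\xi$ decay as any chosen power. For $\nu\ge\nu_1\ge1$ one has
$|J_\nu(t)|\le\min(1,t^\nu)\le t^{\nu_1}$. The inequalities of Minkowski and
Bessel then give, for this part,
\begin{equation}
\Big(\sum_{\nu\ge\nu_1}|M|^2\Big)^{1/2}\le
\kappa^{\nu_1}\!\int_0^\infty\! dR\,R^{3+\nu_1}\|\xi\|_\Omega<\infty ,
\end{equation}
where $\|\cdot\|_\Omega$ is the $L^2$ norm over angles. The piece near $R=0$
obeys the same bound directly.

Hence Eq.~(\ref{f}) converges for every $x$ in $(2,3)$. Omitting the channels
with $\nu\ge\nu_1$ makes an error $O[(3-x)^{\nu_1}]$ as $x\to3$. For
$\sigma=\sigma'$ and for the total DSF, each partial sum over channels is a
lower bound at all $x$ in the window.

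\section{Universal DSF near the two thresholds}

At $x\to3$ only $\nu=s$ and $k=0$ survive. In a Cartesian basis, the $\phi_m$
are proportional to the components of
\begin{equation}
{\bf u}=\tfrac12\big[F_{1s}(n_2^2)\,{\bf n}_2-F_{1s}(n_1^2)\,{\bf n}_1\big].
\end{equation}
Parity leaves $L=0$ and $2$. Define
\begin{equation}
I_L^\sigma=\sum_{j\in\sigma}
\frac{{\rm Pf}\int d\Omega\,u^2P_L(\hat{\bf u}\cdot\hat{\bf n}_j)\,n_j^{-2s-2}}
{\int d\Omega\,u^2}.
\label{I}
\end{equation}
Averaging over rotations in Eq.~(\ref{series}) gives the $3\times3$ matrix
\begin{equation}
M^\sigma\simeq\frac{2^s\sqrt\pi\,\kappa^s}{\Gamma(\frac12-s)}
\Big[I_0^\sigma+\gamma I_2^\sigma\,(3\hat{\bf q}\hat{\bf q}^T-1)\Big],
\end{equation}
with $\gamma=(2s+2)/(2s-1)$. Equation (\ref{f}) becomes
\begin{equation}
f_{\sigma\sigma'}\simeq
\frac{\pi(s+1)\big(I_0^\sigma I_0^{\sigma'}
+2\gamma^2I_2^\sigma I_2^{\sigma'}\big)}
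{4\cdot3^s\,\Gamma(\frac12-s)^2}\,(3-x)^s .
\label{x3}
\end{equation}
By the bound above, the relative error is $O[(3-x)^{0.39}]$ and comes from the
$l=0$ channel. The exponent $s$ agrees with the general threshold law of Hammer
and Son \cite{hs}; the amplitude requires Eq.~(\ref{series}). The integrals are
evaluated in the Appendix and give
\begin{equation}
(f_{\uparrow\uparrow},f_{\uparrow\downarrow},f_{\downarrow\downarrow})
\simeq(164,\,128,\,109)\,(3-x)^s .
\label{numbers}
\end{equation}
The total DSF is $S=\sum_{\sigma\sigma'}S_{\sigma\sigma'}\simeq
530\,C_3\,\omega^{-s-2}(3-x)^s$.

At $x\to2$ infinitely many channels contribute. We find the leading singularity
by power counting in the multiple-scattering series, for which we do not claim
a rigorous error bound. In momentum space the initial state is a sum of two
terms of the form $Y_{1m}(\hat{\bf P})P^{-s-2}/(k^2+3P^2/4)$. In each, a pair
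has total momentum ${\bf P}$ and relative momentum ${\bf k}$, and the third atom
has momentum $-{\bf P}$. After the probe strikes the pair, the energy
denominator is $-\delta-{\bf q}\cdot{\bf P}/2-k'^2$ up to $O(P^2)$, where
${\bf k}'$ is the new relative momentum. Its zero reaches the singular point
$P=0$ as $\delta\to0$. The singularity in $\delta$ therefore comes from
$P\sim\delta/q$ and $k'\sim\delta^{1/2}$.

Rescattering within the pair must be kept. It produces the two-body Wilson
coefficient at the shifted frequency $\omega-{\bf q}\cdot{\bf P}/2$. Near
threshold that coefficient is $1/(4q^2\sqrt{\omega-q^2/4})$ for all four spin
components \cite{son,hl}. A collision with the third atom occurs at relative
momentum of order $q$, with amplitude of order $1/q$. It adds one integral over
$P$ and one small denominator, so it costs a factor
$P^3/(q\delta)\sim(\delta/q^2)^2$. To leading order only the pair remains:
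\begin{equation}
S_{\sigma\sigma'}\simeq\frac1{4q^2}\int\!\frac{d^3P}{(2\pi)^3}\,
\frac{N_P({\bf P})}{\sqrt{\omega-q^2/4-{\bf q}\cdot{\bf P}/2}} .
\label{peak}
\end{equation}
The integral runs over the region where the root is real, and $N_P$ is the
momentum distribution of close pairs, normalized to $C_2$ \cite{wl}.

In the gas, the same counting applies across the pair recoil peak,
$|\delta|\sim qk_0$, with $k_0=\max(k_F,\lambda^{-1})$ and $k_F$ the Fermi
wavevector. Collisions with other atoms then cost $(k_0/q)^2$, so
Eq.~(\ref{peak}) gives the shape of that peak. It is the analogue of the
impulse approximation at $x=1$ \cite{hz}. Similar averages over pair motion are
used for nuclei \cite{cs}. The second expansion function corresponds to a
Maxwellian $N_P$, which is the high-temperature limit.

Werner and Leyronas showed that $N_P\simeq{\cal M}C_3/P^{2s+4}$ at large $P$,
with ${\cal M}=2272.3$ \cite{wl,lw}. Inserting this in Eq.~(\ref{peak}), the
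integral transverse to ${\bf q}$ gives $\pi|P_z|^{-2s-2}/(s+1)$. The integral
over $|P_z|>2\delta/q$ is a beta function. With $2\delta/q\simeq q(x-2)/4$, we
obtain
\begin{align}
f_{\sigma\sigma'}&\simeq
\frac{4^s{\cal M}\,\Gamma(2s+\frac32)}
{32\sqrt2\,\pi^{3/2}(s+1)\Gamma(2s+2)}\,(x-2)^{-2s-3/2}\nonumber\\
&\simeq17.3\,(x-2)^{-5.045}.
\label{x2}
\end{align}
Equation (\ref{peak}) thus joins the two-body result at $x<2$ to the three-body
result at $x>2$. The divergence also shows that the range $\kappa<1/2$ of the
series cannot be enlarged.

\section{Observation of the three-body contact}

Equation (\ref{ope}) gives a way to measure $C_3$ that needs no calibration,
whereas the loss rate contains a non-universal three-body parameter
\cite{heintze}. The product $\omega^{s+2}S$ should depend on $q$ and $\omega$
only through $x$, and on temperature only through $C_3$. Spin ratios do not
involve the contact at all. In an unpolarized gas,
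$S_{\uparrow\downarrow}/S_{\uparrow\uparrow}$ tends to $1$ at $x\to2$ and to
$0.94$ at $x\to3$.

Such a measurement would be demanding. Both $q(x-2)$ and $q(3-x)$ must be much
larger than $k_0$, while $q$ stays below the inverse range of the interaction.
The signal is then weak and its corrections fall slowly. The pair peak is a
more accessible target. Its height scales as $q^{-5/2}$, its width as $q$, and
its low-frequency wing leads into Eq.~(\ref{x2}).

\section{Conclusion}

We have obtained the Wilson coefficient of the three-body contact in the DSF of
a unitary Fermi gas, for each spin component and for all $2<x<3$. It is the
leading term in that window, and it fixes the third and higher virial expansion
functions there. The result is a convergent series rather than an elementary
function, and we have evaluated it numerically only at the two ends.

The region $x<2$, where the three-body term is subleading, is not covered. The
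matching step carries over to four atoms and $3<x<4$. The convergence proof
would need a new argument there, because collisions can then occur at
arbitrarily small $|{\bf n}_j|$.

\section{Appendix: threshold integrals}

The variables $y_j=n_j^2$ satisfy $y_1+y_2+y_3=3/2$ and
${\bf n}_1\cdot{\bf n}_2=y_3-3/4$, and cyclically. After averaging over
rotations, $d\Omega\propto dy_1dy_2$. At $y_1=\sin^2\beta$, $y_2$ runs from
$\sin^2(\pi/3-\beta)$ to $\sin^2(\pi/3+\beta)$. Let $G(v)=vF_{1s}(1-v^2)$ and
\[
\varphi(\beta)=\sin^2\!\beta\,G(\cos\beta)
=\frac{3(\cot\beta\sin s\beta-s\cos s\beta)}{s^3-s}.
\]
Expanding the two terms of ${\bf u}$ in Eq.~(\ref{I}) gives
\[
I_L^\uparrow=\frac{2(A-2B+D_L)}Z,\qquad I_L^\downarrow=\frac{2(D_L-E_L)}Z .
\]
Here $Z=\int u^2dy_1dy_2$. The integral $A$ comes from the square of the term
along ${\bf n}_j$, and $D_L$ from the square of a term along another
${\bf n}_k$. The cross terms give $B$ for $j=1$ and $E_L$ for $j=3$.

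The cross term in $B$ and $Z$ involves
$\chi(\beta)=\int dy_2\,F_{1s}(y_2)\,{\bf n}_1\cdot{\bf n}_2/(2\sin\beta)$.
This is an $l=1$ projection of a free solution, so on each side of
$\beta=\pi/6$ it obeys the same equation as $\varphi$, namely
$-\chi''+2\chi/\sin^2\beta=s^2\chi$. It is continuous and vanishes at both ends.
Near $\beta=\pi/2$ its definition gives
$\chi\simeq-2\varphi(\pi/6)(\pi/2-\beta)$. Therefore
\[
\chi=2\varphi(\beta_<)\bar\varphi(\beta_>)/(s^2-1),
\]
where $\beta_<$ and $\beta_>$ are the smaller and larger of $\beta$ and $\pi/6$,
and $\bar\varphi=\cot\beta\cos s(\frac\pi2-\beta)-s\sin s(\frac\pi2-\beta)$.
Integrating over $0<\beta<\pi/2$,
\begin{align*}
Z&=\int(\sqrt3\,\varphi^2-2\varphi\chi)\,d\beta=1.7725,\\
A&=\tfrac{\sqrt3}2\,{\rm Pf}\!\int\varphi^2\sin^{-2s-2}\!\beta\,d\beta=-0.539,\\
B&={\rm Pf}\!\int\varphi\chi\sin^{-2s-2}\!\beta\,d\beta=3.982 .
\end{align*}

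In $D_L$ the integral over $y_j$ at fixed $y_k=\sin^2\beta$ is elementary. Its
two endpoints combine into one integral over $|\beta|<\pi/2$. With
$t=\sqrt3\tan(\beta-\pi/3)$,
\begin{align*}
D_L&=3^s\,{\rm Pf}\!\int_{-\infty}^{\infty}\!\frac{dt}{|t|^{2s}}
\Big(1+\frac{t^2}3\Big)^{s-2}G^2\,\frac{1+t/3}{1-t}\,\pi_L,\\
\pi_0&=(3+t)^2/(24s),\\
\pi_2&=-\frac{\pi_0}2+\frac{(3-t)^2}{16(s+1)}+\frac{t(3-t)}{4s}
+\frac{t^2}{4(s-1)} .
\end{align*}
The function $G$ is taken at $v=|1-t|/(2\sqrt{1+t^2/3})$, and a principal value
is used at $t=1$. We find $D_0=-12.59$ and $D_2=-14.44$.

In $E_L$ we put $y=y_3$ and use polar coordinates for $v_i=\sqrt{1-y_i}$,
namely $v_{1,2}=\sqrt{y+1/2}\,\cos(\pi/4\pm\theta)$. The triangle inequalities
restrict $|\theta|$ to $\sin^2\theta_m=\min(3y,1-y)/(1+2y)$. Then
\begin{align*}
E_L&={\rm Pf}\!\int_0^1\frac{dy}{y^{s+1}}\int_0^{\theta_m}\!d\theta\,
G(v_1)G(v_2)\,w_L,\\
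w_0&=y-\frac34,\qquad
w_2=\frac{3-y}8-\frac{3(y+\frac12)^2}{8y}\sin^22\theta .
\end{align*}
Splitting at $y=1/4$ gives $E_0=-10.09-1.68$ and $E_2=5.03+0.00$.

These numbers were obtained by hand, using Taylor series near the singular
points and elementary antiderivatives or Gauss rules elsewhere. They are
quadrature estimates, not rigorous enclosures. As a check, $Z$ gives the
normalization constant $3[\sqrt3/(2\pi Z)]^{1/2}/(s^3-s)=0.31149$, in agreement
with Refs.~\cite{wl,lw}. Altogether $I_0^\uparrow=-23.8$, $I_2^\uparrow=-25.9$,
$I_0^\downarrow=-0.92$ and $I_2^\downarrow=-22.0$, which yield
Eq.~(\ref{numbers}).

\end{document}
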